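\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,enumitem}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\rm(\arabic*)}}
\setlist[enumerate,2]{label={\rm(\alph*)}}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathscr L}
\newcommand{\U}{\mathscr U}
\newcommand{\I}{\mathcal I}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\den}{den}

\begin{document}

\title[The Structure Theorem for Unions]{The Structure Theorem for Unions in directed families\\ and for the ideals of an arbitrary noetherian domain}
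\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Factorizations, unions of sets of lengths, elasticity, semigroups of ideals}
\subjclass[2020]{13A05, 13A15, 13F05, 20M12, 20M13}

\begin{abstract}
The Structure Theorem for Unions holds for a semigroup $H$ if the unions $\U_k(H)$ of its sets of lengths are eventually almost arithmetical progressions with a fixed difference and a fixed bound. Fan, Geroldinger, Kainrath, and Tringali characterized this property for directed families with finitely many distances, and verified it for the ideals of certain one-dimensional domains.

We give a characterization for all directed families and show that bounded increments of the local elasticities suffice on their own. We then prove that the Structure Theorem holds, with difference $1$, for the semigroup of non-zero ideals of \emph{every} noetherian domain. In fact, either $\U_k=\N_{\ge2}$ for all $k\ge2$, or the elasticity is finite, and we determine the domains for which the latter occurs. For elements of Dedekind domains, by contrast, the Structure Theorem can fail even if the elasticity and the set of distances are finite.
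\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Sets of lengths measure how far a semigroup $H$ is from having unique factorization. For $k\in\N$, the union $\U_k(H)$ consists of those $\ell$ for which some product of $k$ atoms is also a product of $\ell$ atoms. Its infimum and supremum are written $\lambda_k(H)$ and $\rho_k(H)$. In many semigroups these sets are, for large $k$, arithmetical progressions except within a bounded distance of their ends. One then says that $H$ satisfies the Structure Theorem for Unions.

Gao and Geroldinger \cite{GG} proved this for cancellative semigroups with finitely many distances and bounded increments $\rho_{k+1}-\rho_k$. Fan, Geroldinger, Kainrath, and Tringali moved the problem to directed families of subsets of $\N_0$. Their main result \cite[Theorem 2.2]{FGKT} characterizes the Structure Theorem when the set of distances is finite, and gives a sufficient condition for the unions to be genuine progressions. Tringali \cite{Tr} extended the theory to subadditive families, allowing infinitely many distances. He obtained the Structure Theorem when both $\rho_{k+1}-\rho_k$ and $\lambda_k-\lambda_{k+1}$ are bounded above, and a periodic refinement when the elasticity is accepted \cite[Theorems 1.1 and 1.2]{Tr}.

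A motivating example in \cite{FGKT} is the semigroup $\I(R)$ of non-zero ideals of a noetherian domain $R$. It is treated in \cite[Corollary 3.8]{FGKT} under three assumptions: $R$ has dimension one, its integral closure is a finite $R$-module, and each prime containing the conductor has only finitely many primary ideals that are atoms. Later work on the arithmetic of $\I(R)$ deals with quadratic orders \cite{BGR} and stable orders \cite{BaGR}. For polynomial rings in at least two variables over a noetherian domain, Geroldinger and Khadam showed that $\U_k(\I(R))=\N_{\ge2}$ for all $k\ge2$ \cite[Theorem 5.1]{GK}.

Here we remove the finiteness assumptions from the abstract theorem and all three assumptions from its application. In Section \ref{s2} we attach a subadditive function to a directed family and read off from it when the unions are almost arithmetical progressions, or arithmetical progressions (Theorem \ref{main}). This part is elementary. Most of the work lies in Section \ref{s3}, where we prove the Structure Theorem for $\I(R)$, for every noetherian domain $R$, and characterize when $\I(R)$ has finite elasticity (Theorem \ref{ideals}). In Section \ref{s4} we describe all possible sequences of unions and construct Dedekind domains that mark the limits of these results.

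\section{Directed families of subsets of $\N_0$}\label{s2}

We write $\N$ for the positive integers, $\N_0=\N\cup\{0\}$, and $\llb a,b\rrb=\{x\in\Z: a\le x\le b\}$. For $L\subseteq\N_0$, let $\Delta(L)$ be the set of differences of consecutive elements of $L$. Put $\rho(L)=\sup L/\min(L\cap\N)$, with $\rho(L)=1$ if $L\subseteq\{0\}$. We abbreviate arithmetical progression to AP. Following \cite{Tr}, a non-empty set $L$ is an \emph{almost arithmetical progression} (AAP) with difference $d\in\N$ and bound $M\in\N_0$ if, for some $y\in\Z$,
\[
(y+d\Z)\cap\llb\min L+M,\sup L-M\rrb\subseteq L\subseteq y+d\Z .
\]

A family $\LL$ of subsets of $\N_0$ is \emph{directed} if some member contains $1$ and the sumset of any two members lies in a member. For $k\in\N_0$ we let $\U_k=\U_k(\LL)$ be the union of the members containing $k$, and we put
\[
\lambda_k=\inf\U_k,\qquad \rho_k=\sup\U_k,\qquad \Delta(\LL)=\bigcup_{L\in\LL}\Delta(L),\qquad \rho=\sup_{L\in\LL}\rho(L)=\sup_{k\ge1}\frac{\rho_k}{k}.
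\]
The \emph{elasticity} $\rho$ is \emph{accepted} if $\rho=\rho(L)<\infty$ for some $L\in\LL$. The family satisfies the \emph{Structure Theorem for Unions} if, for suitable $d$ and $M$, all but finitely many $\U_k$ are AAPs with difference $d$ and bound $M$. For finite $\Delta(\LL)$ this agrees with \cite{FGKT}.

If $\Delta(\LL)=\emptyset$, then $\U_k=\{k\}$ for all $k\in\N$. Otherwise let $\delta=\min\Delta(\LL)$. We have $k\in\U_k$ for $k\in\N$, and by \cite[Lemma 2.4 and Proposition 2.9]{FGKT}, for all $h,k\in\N_0$,
\begin{equation}\label{basic}
h\in\U_k\iff k\in\U_h,\qquad \U_h+\U_k\subseteq\U_{h+k},\qquad \U_k\subseteq k+\delta\Z .
\end{equation}
In particular $h+\U_k\subseteq\U_{h+k}$. Some $l\in\N$ satisfies $l+\delta\in\U_l$, and then $nl+n\delta\in\U_{nl}$ for all $n\in\N$. So we can define the \emph{threshold function} of $\LL$ by
\[
f(0)=0,\qquad f(n)=\min\{k\in\N: k+n\delta\in\U_k\}\quad\text{for } n\in\N .
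\]
We call two directed families $\LL$ and $\LL'$ \emph{commensurable} if there is $s\in\N_0$ such that $s+\U_k(\LL)\subseteq\U_{k+s}(\LL')$ and $s+\U_k(\LL')\subseteq\U_{k+s}(\LL)$ for all $k\in\N$.

\begin{theorem}\label{main}
Let $\LL$ be a directed family with $\Delta(\LL)\neq\emptyset$, and let $\delta$ and $f$ be as above.
\begin{enumerate}
\item $\LL$ satisfies the Structure Theorem for Unions if and only if there is $C\in\N$ such that
\begin{equation}\label{crit}
f(m)\le\max\{C,f(n)\}\quad\text{for all } m,n\in\N_0\text{ with } n\ge m+C .
\end{equation}
In this case $\U_k$ is an AAP with difference $\delta$ and bound $C\delta$ for every $k\ge C$.

\item Suppose that $\rho_k=\infty$ for some $k\in\N$. Then the Structure Theorem for Unions holds if and only if $f$ is bounded, and if and only if some $\U_k$ has positive lower density.

\item Suppose that $\rho_k<\infty$ for all $k\in\N$. Then the following are equivalent:
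\begin{enumerate}
\item The increments $\rho_{k+1}-\rho_k$ are bounded.
\item $\LL$ and all directed families commensurable with it satisfy the Structure Theorem for Unions.
\end{enumerate}

\item Suppose that $\rho_k<\infty$ for all $k\in\N$. Then $\U_k$ is an AP with difference $\delta$ for all large $k$ if and only if $f$ is eventually non-decreasing. If the elasticity is accepted, this happens if and only if $\{h\rho-\delta,h\rho\}\subseteq\U_h$ for some $h\in\N$.
\end{enumerate}
\end{theorem}

Part (3) shows that the growth condition on the $\rho_k$ needs neither the finiteness of $\Delta(\LL)$, assumed in \cite{GG,FGKT}, nor the condition on the $\lambda_k$ in \cite[Theorem 1.1]{Tr}. It also shows that, for finite $\rho_k$, no weaker sufficient condition is invariant under commensurability. Part (4) turns \cite[Theorem 2.2(2)]{FGKT} into an equivalence. There it is assumed that $\Delta(\LL)$ is finite and that some $L^*\in\LL$ with $\rho(L^*)=\rho<\infty$ is an AP with difference $\delta$. Our condition then holds with $h=\min L^*$.

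The formula in the next statement is derived from the Structure Theorem in \cite[Corollary 2.3]{FGKT}. It holds without that assumption.

\begin{proposition}\label{limit}
Let $\LL$ be a directed family with $\Delta(\LL)\ne\emptyset$. If $1<\sigma<\rho$, then $\U_k$ contains $(k+\delta\Z)\cap\llb k/\sigma,\sigma k\rrb$ for all large $k$. Consequently,
\[
\lim_{k\to\infty}\frac{|\U_k|}{k}=\frac1\delta\Bigl(\rho-\frac1\rho\Bigr),
\]
and if $\rho<\infty$, then $\U_k$ is an AAP with difference $\delta$ and bound $o(k)$.
\end{proposition}

The proofs use two lemmas.

\begin{lemma}\label{f}
Let $\LL$, $\delta$, and $f$ be as in Theorem \ref{main}.
\begin{enumerate}
\item For $k\in\N$ and $n\in\N_0$, we have $k+n\delta\in\U_k$ if and only if $f(n)\le k$.
\item For all $m,n\in\N$,
\begin{equation}\label{ineq}
f(m+n)\le f(m)+f(n)\quad\text{and}\quad f(m)\le f(m+n)+f(n)+n\delta .
\end{equation}
\item If all $\rho_k$ are finite, then $0\notin\U_k$ for $k\in\N$, and both $f(n)$ and $\lambda_k$ tend to infinity.
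\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) and the first inequality follow from \eqref{basic}. For the second, put $a=f(m+n)$ and $b=f(n)$, and add the relations $a+(m+n)\delta\in\U_a$ and $b\in\U_{b+n\delta}$.

In (3), the set $\U_0$ is closed under addition and $1+\U_0\subseteq\U_1$ is finite, so $\U_0\subseteq\{0\}$. By symmetry, $0$ lies in no $\U_k$ with $k\in\N$, and each $h\in\N$ lies in only finitely many $\U_k$. By (1), $f$ takes each value only finitely often.
\end{proof}

\begin{lemma}\label{real}
Let $\delta\in\N$, let $g\colon\N\to\N$ satisfy the inequalities \eqref{ineq}, and put $g(0)=0$. There is a family $\LL_g$ of finite non-empty subsets of $\N_0$, containing $\{0\}$ and $\{1\}$ and closed under set addition, such that for all $k\in\N_0$
\begin{equation}\label{Ug}
\U_k(\LL_g)=\bigl\{\ell\in\N_0\cap(k+\delta\Z): g(|\ell-k|/\delta)\le\min\{k,\ell\}\bigr\}.
\end{equation}
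In particular, $\LL_g$ is directed, $\min\Delta(\LL_g)=\delta$, and its threshold function is $g$.
\end{lemma}

\begin{proof}
Let $S$ be the set of pairs $(k,\ell)$ with $\ell$ in the right-hand side of \eqref{Ug}. It is symmetric and contains the diagonal. By the first inequality, it contains the sum of any two of its elements that lie weakly on the same side of the diagonal. Up to symmetry, the remaining sums are $(h,h+p\delta)+(k+n\delta,k)$ with $p\ge n\ge1$, $g(p)\le h$, and $g(n)\le k$. They lie in $S$, because $g(p-n)\le h+k+n\delta$ by the second inequality. Now take for $\LL_g$ all finite non-empty sets $L$ with $L\times L\subseteq S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use Lemma \ref{f} throughout.

(1) Suppose that $\U_k$ is an AAP with difference $d$ and bound $M$ for all $k\ge C$, where we may assume $C\ge(M+1)f(1)$. Then $d\mid\delta$, because $C+\delta\in\U_C$. Let $n\ge m+C$ and $k=\max\{C,f(n)\}$. If $m\le M$, then $f(m)\le mf(1)\le k$. If $m>M$, then
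\[
\lambda_k+M\le k+m\delta\le k+n\delta-M\le\rho_k-M ,
\]
so $k+m\delta\in\U_k$, and again $f(m)\le k$.

Conversely, assume \eqref{crit}. Let $k\ge C$ and $\ell\in k+\delta\Z$ with $\lambda_k+C\delta\le\ell\le\rho_k-C\delta$, and put $m=|\ell-k|/\delta$. If $\ell\ge k$, there is $n\ge m+C$ with $f(n)\le k$. Hence $f(m)\le k$ and $\ell\in\U_k$. If $\ell<k$, put $n=(k-\lambda_k)/\delta\ge m+C$. Shifting the relation $k\in\U_{\lambda_k}$ by $\ell-\lambda_k$ gives $f(n)\le\ell$. Since $\ell\ge C$, we get $f(m)\le\ell$. Thus $k\in\U_\ell$, that is, $\ell\in\U_k$.

\smallskip
(2) Here $f$ is bounded on an infinite set, so \eqref{crit} holds if and only if $f$ is bounded. If $f\le k$, then $\U_k$ has density $1/\delta$. Conversely, let $\U_k$ have positive lower density, where we may assume $k\ge f(1)$. Then $B=\{n: f(n)\le k\}$ has positive lower density and contains $0$ and $1$. By Schnirelmann's theorem \cite[Chapter 7]{Nat}, there is $h$ such that every non-negative integer is a sum of $h$ elements of $B$. Hence $f\le hk$.

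\smallskip
(3) For $k\in\N_0$ put $r_k=\max\{n: f(n)\le k\}$. This sequence is non-decreasing and unbounded, $r_0=0$, and $\rho_k=k+\delta r_k$ for $k\in\N$.

(a) $\Rightarrow$ (b). If $\LL'$ is commensurable with $\LL$, then $\Delta(\LL')\neq\emptyset$ and $\rho_{k-s}+s\le\rho_k(\LL')\le\rho_{k+s}-s$ for $k>s$. So $\LL'$ satisfies (a) as well, and it suffices to treat $\LL$. Choose $K\in\N$ with $r_{k+1}-r_k\le K$ for all $k\in\N_0$, and set $C=K^2f(1)$. Let $n\ge m+C$ and $k=f(n)$, and choose $j$ with $r_j\le m<r_{j+1}$. Then $C\le n-m\le r_k-r_j\le K(k-j)$, and therefore
\[
f(m)\le f(r_j)+(m-r_j)f(1)\le j+Kf(1)\le k .
\]
This is \eqref{crit}.

(b) $\Rightarrow$ (a). For $n\in\N$ put $g(n)=f(n)+2$ if $n-1\in\{r_0,r_1,\ldots\}$, and $g(n)=f(n)+1$ otherwise. Since $f+1\le g\le f+2$ on $\N$, the function $g$ satisfies \eqref{ineq}, and $\LL_g$ is commensurable with $\LL$, with $s=2$. Whenever $r_{k+1}-r_k\ge2$, we have
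\[
g(r_k+1)\ge k+3>g(r_{k+1}).
\]
If (a) fails, then $k$ and $r_{k+1}-r_k$ can be made arbitrarily large at the same time. So $g$ violates \eqref{crit} for every $C$.

\smallskip
(4) Suppose that the $\U_k$ are eventually APs with difference $\delta$. Taking $k=f(n+1)$ shows that $f(n)\le f(n+1)$ for large $n$. Conversely, let $f$ be eventually non-decreasing. Then there is $k_0\in\N$ such that $\{n: f(n)\le k\}$ is an interval for all $k\ge k_0$. Let $k$ be so large that $\lambda_k\ge k_0$, and let $\ell\in(k+\delta\Z)\cap\llb\lambda_k,\rho_k\rrb$. If $\ell\ge k$, then clearly $\ell\in\U_k$. If $\ell<k$, then $f((k-\lambda_k)/\delta)\le\lambda_k\le\ell$. Hence $f((k-\ell)/\delta)\le\ell$, and $\ell\in\U_k$.

Now let the elasticity be accepted. Then $h\rho\in\U_h$ for some $h\in\N$, and so for all multiples of this $h$. Since $\rho>1$, the stated condition is necessary. Conversely, let $\{h\rho-\delta,h\rho\}\subseteq\U_h$ and put $p=h(\rho-1)/\delta\in\N$. Then $f(p-1)\le h$ and $f(p)\le h$. The integers $pf(n)-nh$ are non-negative, because $f(n)+n\delta\le\rho f(n)$. They do not increase when $n$ is replaced by $n+p$, so they are eventually constant on each residue class modulo $p$. For large $n$ we thus obtain
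\[
f(n+p)=f(n)+h\ge f(n)+f(p-1)\ge f(n+p-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{limit}]
As $\sigma<\rho$, there is $p\in\N$ with $\beta=(\sigma-1)f(p)/(p\delta)<1$. If $h$ is large and $h+n\delta\le\sigma h$, then
\[
f(n)\le nf(p)/p+pf(1)\le\beta h+pf(1)\le h ,
\]
so $h+n\delta\in\U_h$. By symmetry this gives the first assertion. The others follow because $\U_k\setminus\{0\}\subseteq\llb k/\rho,k\rho\rrb$, and $0\notin\U_k$ if $\rho<\infty$.
\end{proof}

\section{Arithmetic of semigroups of ideals}\label{s3}

All semigroups and rings are commutative with identity. As in \cite{FGKT}, a \emph{monoid} is a semigroup in which $a=au$ forces $u$ to be a unit. An \emph{atom} is a non-unit that is not a product of two non-units, and $H$ is \emph{atomic} if every non-unit is a product of atoms. The set of lengths $\mathsf L(a)$ consists of all $k$ such that $a$ is a product of $k$ atoms, and $\mathsf L(a)=\{0\}$ for units $a$. If $H$ is atomic and not a group, these sets form a directed family $\LL(H)$, whose invariants we denote by $\U_k(H)$, $\rho(H)$, and so on. We call $H$ \emph{half-factorial} if $\Delta(H)=\emptyset$.

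For a noetherian domain $R$, the non-zero ideals form an atomic monoid $\I(R)$ whose only unit is $R$ \cite[Lemma 3.7]{FGKT}. We denote the integral closure of $R$ by $\overline R$.

\begin{theorem}\label{ideals}
Let $R$ be a noetherian domain that is not a field, and let $H=\I(R)$. Then there is $M\in\N_0$ such that $\U_k(H)$ is an AAP with difference $1$ and bound $M$ for every $k\in\N$. Moreover, the following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\rho(H)<\infty$.
\item $\U_2(H)\ne\N_{\ge2}$.
\item $\dim R=1$, and there is $N\in\N_0$ such that, for every maximal ideal $\m$, the ring $\overline{R_\m}$ is local and $\m^N\overline{R_\m}\subseteq R_\m$.
\end{enumerate}
If these conditions fail, then $\U_k(H)=\N_{\ge2}$ for all $k\ge2$. If they hold, then $\rho(H)\le N+1$ and
\[
k\rho(H)-N-1\le\rho_k(H)\le k\rho(H)\quad\text{for all } k\in\N .
\]
\end{theorem}

In the setting of \cite[Corollary 3.8]{FGKT}, where $\dim R=1$ and $\overline R$ is a finite $R$-module, condition (c) just says that exactly one maximal ideal of $\overline R$ lies over each maximal ideal of $R$. The same condition governs the elasticity of the elements of the local rings $R_\m$ \cite[Theorem 3.1.5]{GHK}.

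If $\dim R=1$, primary decomposition gives
\begin{equation}\label{coprod}
\I(R)\cong\coprod_{\m}\I(R_\m).
\end{equation}
Infinitely many $R_\m$ may be singular, and the Structure Theorem does not pass to infinite coproducts: the counterexample in \cite[Theorem 4.2]{FGKT} is a coproduct of finitely generated monoids. We therefore need an estimate that is uniform over all local rings. This is Proposition \ref{uniform}.

\subsection{Dimension at least two}
For polynomial rings the next result is due to Geroldinger and Khadam, and the ideals below are modelled on theirs \cite[Section 5]{GK}. See \cite{BCK,BC} for further atoms in polynomial rings. In general there is no grading, and we work instead on the closed fibre of a blow-up.

\begin{proposition}\label{dim2}
If $R$ is a noetherian domain with $\dim R\ge2$, then $\U_2(\I(R))=\N_{\ge2}$.
\end{proposition}

\begin{proof}
In a prime ideal of height at least two, choose $x\ne0$, and then $y$ outside the minimal primes of $xR$. The ideal $(x,y)$ is proper and all its minimal primes have height two. For a finite set $A\subseteq\N_0$ with $\min A=0$ and $\max A=n\ge1$, put
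\[
I_A=(x^{n-a}y^a: a\in A).
\]
Then $I_AI_B=I_{A+B}$, and all these ideals define the same closed subset $Z$ of $\operatorname{Spec}R$. Fix a connected component $Z_0$ of $Z$. Let $Q_A$ be the ideal whose localization at a prime $\p$ is $(I_A)_\p$ if $\p\in Z_0$, and $R_\p$ otherwise. It exists because $Z_0$ is open and closed in $Z$. Clearly $Q_AQ_B=Q_{A+B}$.

\smallskip\noindent
\textsc{Claim.} \emph{If no sum of two (possibly equal) non-zero elements of $A$ lies in $A$, then $Q_A$ is an atom.}

\smallskip
Suppose that $Q_A=J_1J_2$ with proper ideals $J_1,J_2$. Their zero sets are non-empty, closed, and cover the connected set $Z_0$, so some $\p\in Z_0$ contains $J_1+J_2$. After localizing at $\p$, we may assume that $(R,\m)$ is local with residue field $\kappa$, and that $I=I_A=J_1J_2$ with $J_1,J_2\subseteq\m$.

At a minimal prime of $(x,y)$, the elements $x,y$ form a system of parameters, so they are analytically independent \cite[Theorem 14.5]{Ma}. Thus every form over $R$ vanishing at $(x,y)$ has its coefficients in $\m$. Hence the residue map extends to an epimorphism $\varphi\colon R[y/x]\to\kappa[T]$ with $\varphi(y/x)=T$. Let $S$ be the localization of $R[y/x]$ at $\varphi^{-1}(T\kappa[T])$, and extend $\varphi$ to $S\to\kappa[T]_{(T)}$. For $w=\sum_{a\in A}r_ax^{n-a}y^a\in I$ we have $\varphi(w/x^n)=\sum_{a\in A}\overline{r_a}\,T^a$. Therefore, for every $w\in I$,
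\begin{equation}\label{order}
\varphi(w/x^n)=0\ \Rightarrow\ w\in\m I,\qquad \varphi(w/x^n)\ne0\ \Rightarrow\ \operatorname{ord}_T\varphi(w/x^n)\in A .
\end{equation}

Since $IS=x^nS$, the ideals $J_iS$ of the local domain $S$ are invertible. So $J_iS=a_iS$ for some $a_i\in J_i$, and $a_1a_2/x^n$ is a unit of $S$. Let $A_i$ be the set of orders of the non-zero elements of the $\kappa$-space $W_i=\varphi(a_i^{-1}J_i)$. As $1\in W_i$, we have $0\in A_i$, and \eqref{order} gives $A_1+A_2\subseteq A$. By the assumption on $A$, one of the two sets is $\{0\}$, say $A_1$. Subtracting constant terms shows that $W_1=\kappa$.

For every $b\in J_1$ there is thus $r\in R$ with $\varphi((b-ra_1)/a_1)=0$, and then $(b-ra_1)J_2\subseteq\m I$ by \eqref{order}. So $I=a_1J_2+\m I$, and Nakayama's Lemma gives $I\subseteq a_1R$. Since $a_1\in\m$ and $I$ has height two, this contradicts Krull's Principal Ideal Theorem. The claim is proved.

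\smallskip
Let $n\ge3$ be odd, and let $A$ consist of $0$ and the odd numbers in $\llb1,n\rrb$. The claim applies to $A$, $\{0,1\}$, and $\{0,2\}$, and
\[
Q_AQ_{\{0,1\}}=Q_{\llb0,n+1\rrb}=Q_{\{0,1\}}^{\,n+1}=Q_{\{0,1\}}^{\,n-1}Q_{\{0,2\}}.
\]
Hence $n$ and $n+1$ lie in $\U_2(\I(R))$.
\end{proof}

\subsection{Local domains whose completion is not a domain}
In a local domain the factors of a non-zero principal ideal are principal, so irreducible elements generate atoms. Our other source of atoms is the following observation. It is in the spirit of the theorem of Eakin and Sathaye \cite{ES}, but requires nothing of the residue field.

\begin{lemma}\label{two}
Let $(R,\m)$ be a noetherian local ring, and let $I\subseteq\m$ be generated by two elements. If $I$ lies in no proper principal ideal, then $I$ is not a product of two proper ideals.
\end{lemma}

\begin{proof}
Suppose that $I=J_1J_2$ with $J_1,J_2\subseteq\m$. As $I$ is not principal, $I/\m I$ has a basis consisting of the classes of $a_1a_2$ and $b_1b_2$ for some $a_i,b_i\in J_i$. The class of $a_1b_2$ is a multiple of the first basis vector, since otherwise $I=(a_1a_2,a_1b_2)\subseteq a_1R$. It is a multiple of the second, since otherwise $I\subseteq b_2R$. So $a_1b_2\in\m I$, and likewise $b_1a_2\in\m I$. But then $(a_1+b_1)a_2$ and $(a_1+b_1)b_2$ generate $I$, a contradiction.
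\end{proof}

\begin{proposition}\label{reducible}
Let $(R,\m)$ be a one-dimensional noetherian local domain whose completion $\widehat R$ is not a domain. Then $\U_2(\I(R))=\N_{\ge2}$.
\end{proposition}

\begin{proof}
Extension identifies $\I(R)$ with the monoid of ideals of finite colength in $\widehat R$. Fix an irreducible element $x\in R$; it is regular in $\widehat R$. Call $a\in\widehat R$ \emph{primitive} if no regular non-unit divides it. By Krull's Intersection Theorem, every non-zero element is the product of a regular element and a primitive one. A principal ideal of finite colength contains a power of $x$, so its generator is regular. By Lemma \ref{two}, a proper ideal $(a,w)$ of finite colength is therefore an atom whenever $a$ is primitive.

\textsc{Case 1:} $\widehat R$ is not reduced. Then there is a primitive $a$ with $a^2=0$. For every $j\in\N$ we have $(a,x^j)^2=x^j(a,x^j)$, so $j+1\in\U_2(\I(R))$.

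\textsc{Case 2:} $\widehat R$ is reduced, with minimal primes $\p_1,\ldots,\p_s$ and $s\ge2$. Choose
\[
a\in(\p_2\cap\dots\cap\p_s)\setminus\p_1\quad\text{and}\quad b\in\p_1\setminus(\p_2\cup\dots\cup\p_s).
\]
Removing regular factors preserves these conditions, so we may take $a$ and $b$ primitive. For $j\in\N_0$, the proper ideals $(a,x^jb)$ and $(x^ja,b)$ lie in no minimal prime. They thus have finite colength and are atoms. Since $ab=0$, we have $(a,x^jb)(x^ja,b)=x^j(a,b)^2$, so $j+2\in\U_2(\I(R))$.
\end{proof}

\subsection{Analytically irreducible local domains}\label{unibranch}
In this subsection $(R,\m)$ is a one-dimensional noetherian local domain such that $V=\overline R$ is a discrete valuation domain and a finite $R$-module. This holds whenever $\widehat R$ is a domain. Indeed, finiteness is then Krull's theorem \cite[(32.2)]{Na}, and $V$ is local because its completion $V\otimes_R\widehat R$ embeds into the quotient field of $\widehat R$.

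Let $\kappa=R/\m$, let $v$ be the normalized valuation of $V$, and let $t\in V$ satisfy $v(t)=1$. For $I\in\I(R)$ we write $v(I)$ for the least value on $I$, so that $v(IJ)=v(I)+v(J)$. We put
\[
e=v(\m),\qquad c=\min\{j\in\N_0: t^jV\subseteq R\},
\]
and we fix $x\in\m$ with $v(x)=e$; it is irreducible. A \emph{denominator} of $\theta\in V$ is a non-zero $z\in R$ with $z\theta\in R$, and $\den(\theta)$ denotes the least value of a denominator. If $g$ is a denominator of least value, then $g$ and $g\theta$ are \emph{coprime}, meaning that no non-unit of $R$ divides both. By Lemma \ref{two}, two coprime non-units generate an atom.

We first show that a large conductor forces large denominators. The argument for infinite $\kappa$ adapts to modules a familiar property of elements of maximal rank in a space of matrices \cite{Fl}.

\begin{lemma}\label{den}
Let $i,s\in\N_0$, and suppose that $\den(\theta)\le s$ for all $\theta\in t^iV$. Then $c\le i+3s$. If $e=1$, then $c\le i+2s$.
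\end{lemma}

\begin{proof}
\textsc{Case 1:} $\kappa$ is infinite.

The $R$-module $P=(t^iV+R)/R$ has finite length. Choose $\theta\in P$ with $\len(P/R\theta)$ minimal, and $z\in R$ with $z\theta=0$ and $v(z)\le s$. We show that $z^2P=0$, which gives $c\le i+2s$.

Let $\eta\in P$, and consider the $R[X]$-module $F=P[X]/R[X](\theta+X\eta)$. For $r\in R$ we have $F/(X-r)F\cong P/R(\theta+r\eta)$. The module $F$ is finitely generated and killed by a power of $\m$. So it has a finite filtration each of whose factors is $\kappa[X]$ or a residue field of $\kappa[X]$ at a maximal ideal. Let $\nu$ be the number of factors of the first kind. By the Snake Lemma,
\[
\len\bigl(P/R(\theta+r\eta)\bigr)-\len\ker(X-r\colon F\to F)=\nu\quad\text{for all } r\in R .
\]
Since $\kappa$ is infinite, some $X-r$ acts injectively on every factor, and hence on $F$. By the choice of $\theta$, this gives $\len(P/R\theta)\le\nu$. Taking $r=0$, we see that $X$ acts injectively on $F$. Now $Xz\eta=z(\theta+X\eta)$ vanishes in $F$, and therefore so does $z\eta$. Reducing modulo $X$ yields $z\eta\in R\theta$, whence $z^2\eta=0$.

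\smallskip
\textsc{Case 2:} $\kappa$ is finite.

We may assume that $c>i+2s$. Put $q=|V/tV|$ and $\Sigma=v(R\setminus\{0\})\cap\llb0,s\rrb$. As $V/R$ is finite and $t^{c-1}V\not\subseteq R$, the additive group of $V$ has a complex character $\psi$ that is trivial on $R$ but not on $t^{c-1}V$.

Fix $j\in\Sigma$ and put $k=c-i-2j\ge1$. The formula $(z,b)\mapsto\psi(zb)$ defines a pairing between the groups
\[
t^jV/t^{j+k}V\quad\text{and}\quad t^{i+j}V/t^{i+j+k}V ,
\]
both of order $q^k$. It is perfect, because $v(z)<j+k$ implies $zt^{i+j}V\supseteq t^{c-1}V$. Let $Y_1$ and $Y_2$ be the images of $R\cap t^jV$ and $R\cap t^{i+j}V$ in these groups. They are orthogonal, so $|Y_1||Y_2|\le q^k$. Hence fewer than $q^k$ pairs $(z,b)\in Y_1\times Y_2$ satisfy $v(z)=j$. Each such pair determines a coset $b/z+t^{i+k}V$ in $t^iV$. Let $\Theta_j$ be the union of these cosets. It contains every $\theta\in t^iV$ having a denominator of value $j$, and its image in the finite group $t^iV/t^cV$ has density less than $1$.

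If $e=1$, then multiplying by powers of $x$ gives every $\theta\in t^iV$ a denominator of value exactly $s$. Thus $\Theta_s=t^iV$, a contradiction.

For arbitrary $e$, suppose that $c>i+3s$, so that $k>s$ for each $j\in\Sigma$. Let $W\subseteq\m$ consist of $0$ and one element of each positive value in $\Sigma$. Its $|\Sigma|$ elements are distinct modulo $t^kV$. So the pairs $((1+w)z,(1+w)b)$ with $w\in W$ are distinct, and they determine the same coset. Thus each $\Theta_j$ has density less than $1/|\Sigma|$. This is impossible, since the sets $\Theta_j$ with $j\in\Sigma$ cover $t^iV$.
\end{proof}

\begin{proposition}\label{uniform}
Let $n\ge2$. If $c\ge18n^{18n+1}e$, then $n+1\in\U_2(\I(R))$.
\end{proposition}

\begin{proof}
Assume that $n+1\notin\U_2(\I(R))$. We proceed in two steps.

\smallskip\noindent
{\bf 1. There is an irreducible $u\in R$ with $v(u)\ge c/(9n)$.}
Lemma \ref{den} with $i=\lceil c/2\rceil$ yields $\theta\in t^iV$ with $\den(\theta)\ge\lfloor c/2\rfloor/3\ge c/9$. Let $g$ be a denominator of $\theta$ of least value, and put $a=g\theta$. Then $g$ and $a$ are coprime non-units. Moreover $a^2\in g^2R$, because $\theta^2\in t^cV$. If a product $z$ of $n$ irreducible elements divided $g$, then $(z,a)$ would be an atom with
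\[
(z,a)^2=z\,(z,a),
\]
contrary to our assumption. So $g$ is a product of fewer than $n$ irreducible elements, and one of them is as required.

\smallskip\noindent
{\bf 2. Elements of large value without small divisors.}
Call a non-zero $b\in R$ \emph{$N$-rough} if it has no non-unit divisor of value at most $N$. Put $m=18n$ and $N_j=n^{m-j}e$ for $j\in\llb0,m\rrb$. Then $N_0\le c/(18n)\le v(u)/2$. We construct $b_0,\ldots,b_m\in R$ such that
\[
b_j\text{ is $N_j$-rough}\quad\text{and}\quad v(b_j)\ge(1+j/2)\,v(u).
\]
Take $b_0=u$. Let $j\ge1$ and $b=b_{j-1}$. From $ub$ we split off irreducible factors of value at most $N_j$, one at a time, until the remaining cofactor $b_j$ is $N_j$-rough.

Suppose that at least $n$ factors are split off. Let $z$ be the product of the first $n$, and write $ub=zw$. Since $v(z)\le nN_j=N_{j-1}$, the non-units $z$ and $b$ are coprime. In particular $z\nmid b$, so $u\nmid w$. Also $w$ is a non-unit, because $v(z)<v(u)$. Hence $(z,b)$ and $(u,w)$ are atoms, and
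\[
u\,(z,b)=z\,(u,w)
\]
has factorizations of lengths $2$ and $n+1$. This contradicts our assumption.

So fewer than $n$ factors are split off, and $v(b_j)\ge v(b)+v(u)-N_0\ge v(b)+v(u)/2$. This completes the construction.

Finally, $v(b_m)\ge v(u)+9nv(u)\ge e+c$, so $x$ divides $b_m$ in $R$. This is impossible, since $b_m$ is $e$-rough.
\end{proof}

\begin{proposition}\label{local}
Let $E$ be the supremum of $v(I)$ over all atoms $I$ of $\I(R)$.
\begin{enumerate}
\item $E<e+\max\{c,1\}$, and $\rho_k(\I(R))\ge(kE-c)/e-1$ for all $k\in\N$.
\item If $\I(R)$ is not half-factorial, then $1\in\Delta(\I(R))$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $v(I)\ge e+\max\{c,1\}$, then $x^{-1}I$ is a proper ideal of $R$, so $I$ is not an atom. Now let $I$ be an atom of value $E$, and put $j=\lfloor(kE-c)/e\rfloor$. If $j\ge1$, then $x^{-j}I^k\subseteq t^cV\subseteq R$, so $I^k$ has a factorization of length at least $j$.

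(2) The ideal $\mathfrak f=t^cV$ of $R$ satisfies $I\mathfrak f=t^{v(I)}\mathfrak f$ for all $I\in\I(R)$. If $Q$ is an atom of value $2e$, then $Q\mathfrak f=x^2\mathfrak f$ has two consecutive lengths. So it suffices to find such an atom.

\textsc{Case 1:} $e\ge2$. Choose $y\in R$ of least value subject to $v(y)\equiv1\pmod e$. If $v(y)=e+1$, then $y$ is irreducible, and we conclude directly from $y^e\mathfrak f=x^{e+1}\mathfrak f$. Otherwise $v(y)>2e$. A non-unit divisor of $x^2$ has value $e$ or $2e$, so by minimality it does not divide $y$. Hence $(x^2,y)$ is an atom of value $2e$.

\textsc{Case 2:} $e=1$. For all $\theta\in V$ we have $\den(x\theta)\ge\den(\theta)-1$ and $\den(x^c\theta)=0$. So if $\den$ takes a value $\ge2$, then $\den(\theta)=2$ for some $\theta\in V$. If $g$ is a denominator of value $2$ of this $\theta$, then $(g,g\theta)$ is an atom of value $2$. If instead $\den\le1$ on $V$, then $c\le2$ by Lemma \ref{den}, and $E\le2$ by (1). Since $E=1$ would make $\I(R)$ half-factorial, we have $E=2$.
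\end{proof}

\subsection{Proof of Theorem \ref{ideals}}
The implication (a) $\Rightarrow$ (b) is clear.

(b) $\Rightarrow$ (c). Choose $n\ge2$ with $n+1\notin\U_2(H)$. Proposition \ref{dim2} gives $\dim R=1$. By \eqref{coprod}, $n+1\notin\U_2(\I(R_\m))$ for every maximal ideal $\m$. So the completion of $R_\m$ is a domain by Proposition \ref{reducible}, and Subsection \ref{unibranch} applies to $R_\m$. We mark the quantities defined there by a subscript $\m$. Proposition \ref{uniform} yields $c_\m<Ne_\m$ with $N=18n^{18n+1}$, and hence $\m^N\overline{R_\m}\subseteq R_\m$.

(c) $\Rightarrow$ (a). Condition (c) implies that $\overline{R_\m}$ is a finite $R_\m$-module and a discrete valuation domain, and that $c_\m\le Ne_\m$. By Proposition \ref{local}(1), $r=\sup_\m E_\m/e_\m$ is at most $N+1$. The homomorphism $I\mapsto\sum_\m v_\m(I_\m)/e_\m$ sends each atom of $H$ into the real interval $[1,r]$, so $\rho_k(H)\le kr$. On the other hand, \eqref{coprod} and Proposition \ref{local}(1) give
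\[
\rho_k(H)\ge\sup_\m\rho_k(\I(R_\m))\ge kr-N-1 .
\]
Thus $\rho(H)=r$, and the stated estimates hold.

Suppose that the three conditions hold. If $H$ is half-factorial, then $\U_k(H)=\{k\}$ for all $k$. Otherwise some $\I(R_\m)$ is not half-factorial, so $\min\Delta(H)=1$ by Proposition \ref{local}(2). The increments $\rho_{k+1}(H)-\rho_k(H)$ are at most $r+N+1$. By parts (1) and (3) of Theorem \ref{main}, almost all $\U_k(H)$ are AAPs with difference $1$ and a common bound. The remaining unions are finite, so they are covered by enlarging the bound.

Suppose finally that the conditions fail, so that $\U_2(H)=\N_{\ge2}$. For $2\le k\le\ell$ we have $\ell\in(k-2)+\U_2(H)\subseteq\U_k(H)$. By symmetry, $\U_k(H)=\N_{\ge2}$ for all $k\ge2$. \qed

\smallskip
We do not know whether one can always take $M=0$ in Theorem \ref{ideals}, that is, whether the unions are intervals also when the elasticity is finite.

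\subsection{Finitely generated semigroups}
For finitely generated monoids the Structure Theorem is proved in \cite[Theorem 3.6]{FGKT}. Theorem \ref{main} gives it without any cancellation property. Taking for $A$ the classes of indecomposable modules, one sees that direct finiteness can be dropped from \cite[Corollary 3.9]{FGKT}.

\begin{corollary}
Let $A$ be a finite non-empty subset of a commutative semigroup $H$. For $a\in H$, let $\mathsf L_A(a)$ be the set of $k\in\N_0$ such that $a$ is a product of $k$ elements of $A$. Then the directed family $\{\mathsf L_A(a): a\in H\}$ satisfies the Structure Theorem for Unions.
\end{corollary}

\begin{proof}
We may assume that the family has a distance. By a theorem of Eilenberg and Sch\"utzenberger \cite{EiS}, every congruence on $\N_0^A$ is a finite union of translates of finitely generated submonoids of $\N_0^A\times\N_0^A$. Passing to lengths, we write $\{(k,\ell):\ell\in\U_k\}$ as a finite union of sets $p+\N_0q_1+\dots+\N_0q_s$, with $p\in\N_0^2$ and non-zero $q_i\in\N_0^2$. If some $q_i$ has first coordinate $0$, then some $\U_k$ contains an infinite AP, and Theorem \ref{main}(2) applies. Otherwise let $r$ be the largest slope of any $q_i$ that occurs. Then $\rho_k\le kr+O(1)$. The reverse inequality holds for $k$ in an infinite AP, and so for all $k$ by monotonicity. Now Theorem \ref{main}(3) applies.
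\end{proof}

\begin{remark}
It is asked in \cite[Remarks 3.11(5)]{FGKT} whether every finitely generated monoid satisfies $\rho_{k+1}-\rho_k\le\max\{1,\omega(H)-1\}$ for large $k$. Here $\omega(H)$ is the least $N$ such that an atom dividing a product always divides a subproduct of at most $N$ factors. The answer is no. For $n\ge2$, let $H$ be generated by $u$ and $w$ subject to $u^2=uw^n$. It is graded by $\deg u=n$ and $\deg w=1$, so it is a monoid. Its elements are the $w^j$ and $uw^j$ with $j\in\N_0$, and its atoms are $u$ and $w$. The atom $u$ is prime and $wH=H\setminus\{1,u\}$, so $\omega(H)=2$. However, $\rho_k(H)=(k-1)n+1$ for all $k\in\N$.
\end{remark}

\section{Dedekind domains not satisfying the Structure Theorem for Unions}\label{s4}

For a domain $D$, we write $\LL(D)$, $\U_k(D)$, and so on for the invariants of its monoid of non-zero elements. We use the following theorem of Geroldinger and Zhong \cite[Corollary 1.2]{GZ}.

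\begin{itemize}
\item[(GZ)] \emph{Let $\LL$ be a family of finite non-empty subsets of $\N_0$ that is closed under set addition, contains $\{0\}$ and $\{1\}$, and has all its other members in $\N_{\ge2}$. Then $\LL=\LL(D)$ for some Dedekind domain $D$.}
\end{itemize}

Together with Section \ref{s2}, it yields a realization theorem for unions, which is named as a goal in \cite[Section 1]{Tr}. So the function $f$ in Theorem \ref{main} is subject to no further constraints.

\begin{proposition}
The sequences $(\U_k(H))_{k\ge1}$ of the atomic monoids $H$ that are not half-factorial are exactly the sequences \eqref{Ug}, where $\delta\in\N$ and $g\colon\N\to\N_{\ge2}$ satisfies \eqref{ineq}. Each of them is realized by a Dedekind domain.
\end{proposition}

\begin{proof}
Necessity follows from Lemma \ref{f}, since $\U_0(H)=\{0\}$ and $\U_1(H)=\{1\}$. Conversely, if $g\ge2$ on $\N$, then (GZ) applies to the family $\LL_g$ of Lemma \ref{real}.
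\end{proof}

The counterexample in \cite[Theorem 4.2]{FGKT} has infinite elasticity; see \cite{GM} for a non-commutative, finitely presented counterexample. We show that finite elasticity does not help, and that the bound $o(k)$ in Proposition \ref{limit} is best possible.

\begin{theorem}\label{ex1}
Let $r>1$ be real, and let $(M_k)_{k\ge1}$ be a sequence in $\N_0$ with $M_k/k\to0$. There is a Dedekind domain $D$ with $\rho(D)=r$ and $\Delta(D)=\{1,2\}$ such that, for infinitely many $k$, the set $\U_k(D)$ is not an AAP with bound $M_k$.
\end{theorem}

\begin{proof}
Choose rational numbers $1=q_0<q_1<\cdots$ converging to $r$. Then choose integers $2\le a_1<a_2<\cdots$ such that $q_{j-1}a_j$ and $q_ja_j$ are even integers and $(q_j-q_{j-1})a_j/2\ge M_{a_j}+2$. Put
\[
h_j=(q_{j-1}+q_j)a_j/2\quad\text{and}\quad L_j=\llb a_j,q_ja_j\rrb\setminus\{h_j\}.
\]
By (GZ), the finite sums of copies of $\{1\},L_1,L_2,\ldots$, including the empty sum $\{0\}$, form the system $\LL(D)$ of a Dedekind domain $D$. The elasticity and the largest distance of a sumset do not exceed their maxima over the summands. Hence $\rho(D)=r$ and $\Delta(D)=\{1,2\}$.

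Let $a_j\in L\in\LL(D)$. Since $\min L\le a_j$, either $L=L_j$, or $L$ is a sum of copies of $\{1\},L_1,\ldots,L_{j-1}$. In the second case $\max L\le q_{j-1}a_j<h_j$. So $\U_{a_j}(D)$ contains $L_j$ but not $h_j$. As $L_j$ contains consecutive integers and $h_j$ is farther than $M_{a_j}$ from both ends of $L_j$, the assertion follows.
\end{proof}

Grynkiewicz \cite{Gr} proved the Structure Theorem for Krull domains with finitely generated class group and finite elasticity. By Theorem \ref{ex1}, the first assumption cannot be omitted. Neither can the second.

\begin{theorem}
There is a Dedekind domain $D$ with class group $\Z$ such that, for every $k\ge2$, the set $\U_k(D)$ is infinite and has arbitrarily long gaps.
\end{theorem}

\begin{proof}
Put $n_0=1$, $n_1=2$, and $n_{i+1}=n_i^3$ for $i\ge1$, and let $G_0=\{\pm n_i: i\in\N_0\}$. By Claborn's Realization Theorem \cite[Theorem 3.7.8]{GHK}, there is a Dedekind domain $D$ with class group $\Z$ in which $G_0$ is the set of classes containing prime ideals. By \cite[Theorem 3.4.10]{GHK}, $D$ has the same sets of lengths as the monoid of zero-sum sequences over $G_0$.

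Let $U$ be the minimal zero-sum sequence consisting of $n_i$ and of $n_i$ terms $-1$. The product of $U$ and its negative splits into $n_i+1$ atoms of length two. So $\U_k(D)$ is infinite for all $k\ge2$.

If some powers of two, each at most $n_j$, have sum at least $n_j$, then adding them in decreasing order produces a partial sum equal to $n_j$. Hence a minimal zero-sum sequence with largest absolute value $n_j$ consists of one term $\pm n_j$ and of terms of the opposite sign, and its positive terms sum to $n_j$. So if $\ell\in\U_k(D)$, there are $a_j,b_j\in\N_0$ with
\[
\sum_j a_jn_j=\sum_j b_jn_j,\qquad \sum_j a_j=k,\qquad \sum_j b_j=\ell .
\]
Suppose that $i\ge1$ and $k,\ell<n_i^2$. Then $\sum_{j\le i}a_jn_j$ and $\sum_{j\le i}b_jn_j$ are less than $n_{i+1}$, and $a_j,b_j<n_{j+1}/n_j$ for $j>i$. By uniqueness of mixed radix expansions, these two sums are equal and $a_j=b_j$ for $j>i$. Hence
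\[
\ell\le\sum_{j\le i}a_jn_j+\sum_{j>i}a_j\le kn_i .
\]
Thus $\U_k(D)$ is disjoint from $\llb kn_i+1,n_i^2-1\rrb$ for all large $i$.
\end{proof}

\end{document}
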